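# Cyclic quantum causal models: proofs of the Markov hypothesis and the siblings-on-cycles conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a finite-dimensional quantum process that is Markov for a directed graph, with cycles allowed, arises from a unitary process with independent local noise and no influences outside that graph. This was a hypothesis of Barrett, Lorenz and Oreshkov. We prove the classical version too. We also prove the conjecture of Tselentis and Baumeler that a directed graph is the causal structure of a consistent, faithful causal model exactly when every directed cycle contains two nodes with a common parent. Our two-label tests resemble the cycle tests that Schalk and Steele used to prove full completeness for multiplicative linear logic.

## 1. Problems and results

A *process* connects several laboratories, assumes no causal order among them, and gives total probability one for every choice of local operations [OCB]. Barrett, Lorenz and Oreshkov [BLO21] defined causal models for processes on directed graphs that may have cycles. We settle two basic questions about these models. Definitions are in Section 2.

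### Does a Markov process have a unitary explanation?

The Markov condition is meant to express that a process comes from reversible dynamics with an independent, unobserved disturbance at each node. A process with such an explanation is called *compatible* with the graph.

For acyclic graphs, the Markov condition is equivalent to compatibility [BLO19], building on [ABHLS]. For general graphs, [BLO21] proves that compatibility implies the Markov condition and states the converse as a hypothesis. I know of no later proof or counterexample.

**Theorem 1.** For every directed graph $G$, a quantum process is Markov for $G$ if and only if it is compatible with $G$. The disturbance at node $k$ can be taken to be a pure state on a space of dimension $(\dim I_k)^2$, where $I_k$ is the input space of $k$.

**Theorem 2.** Let $\kappa(i\mid o)$ be a classical process that is Markov for $G$. There are independent finite random variables $\lambda_k$ and functions $\omega_k(o_{\mathrm{Pa}(k)},\lambda_k)$ such that:

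- $\kappa(\cdot\mid o)$ is the law of $\omega(o,\lambda)$;
- $\omega(\cdot,\lambda)$ is a process function for every value of $\lambda$.

Moreover, $\omega$ extends to a bijective process function with one private root for each node and one leaf.

The difficulty is that paradoxes can cancel on average. Wire three bits in a directed cycle, and with probability $1/2$ negate all three wires. This mixture is a process, but it is not a mixture of process functions [BW]. So a dilation of a process need not be a process. We show that for a Markov process such cancellation can always be avoided.

### Which graphs occur?

Two distinct nodes are *siblings* if they have a common parent. A graph is *siblings-on-cycles* (SOC) if every directed cycle contains two siblings. It is *admissible* if some process is Markov and faithful for it.

Tselentis and Baumeler [TB] proved that admissible graphs are SOC. Their Conjecture 1 is that an explicit model, the *veto function*, is consistent on every SOC graph. They proved this when all directed cycles are chordless and checked it by computer up to six nodes. Sufficiency of the SOC condition is still listed as open in the 2026 paper [D+].

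**Theorem 3.** For a directed graph $G$ on $V$, the following are equivalent.

- (a) $G$ is SOC.
- (b) The veto function of $G$ is a process function.
- (c) $G$ is admissible.
- (d) $G$ is exactly the influence graph on $V$ of a unitary process whose other nodes are private roots and one leaf.

Section 7 gives two consequences. Causal models with arbitrary hidden nodes explain exactly the unitarily extendible processes, and admissibility is coNP-complete.

### Method

Schalk and Steele [SS] study linear combinations of wirings that pass all tests in a double-glued category. To show that a cyclic wiring cannot hide in such a combination, they use a test with two labels on each link of a chosen cycle and one label on every other link [SS, §4.3]. Processes are also defined by passing tests in a double-glued category [KU].

Our two-label tests resemble theirs, and we turn them into equations between iterated commutators (Section 3). These equations give the combinatorial part of Theorem 3 directly. For Theorems 1 and 2, the new step is that the equations pass from commuting subspaces to the algebras they generate (Section 4).

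## 2. Definitions

All Hilbert spaces are finite-dimensional and all classical alphabets are finite. Graphs are finite, and a loop counts as a cycle. We write $\mathrm{Pa}(k)$ and $\mathrm{Ch}(k)$ for the parents and children of $k$.

Each node $k\in V$ has an input space $I_k$ and an output space $O_k$. Put $I=\bigotimes_k I_k$ and $O=\bigotimes_k O_k$. Operators are padded with identities, and $x_S=\bigotimes_{k\in S}x_k$. A *root* has one-dimensional input, and a *leaf* has one-dimensional output.

**Processes.** We use the Heisenberg picture, so channels are unital completely positive (UCP) maps and states are functionals. An *intervention* at $k$ is a UCP map $M_k:L(O_k)\to L(I_k)$. For a linear map $\Phi:L(I)\to L(O)$, put
$$\langle\Phi,M\rangle=\operatorname{Tr}\Big(\Phi\circ\bigotimes_kM_k\Big),$$
where the trace is that of a linear endomorphism of $L(O)$. Written with Choi operators, this is the generalized Born rule of [OCB, BLO21]. A *process* is a UCP map $\Phi$ with $\langle\Phi,M\rangle=1$ for all interventions.

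**The Markov condition.** Let $\Phi_k$ be the restriction of $\Phi$ to $L(I_k)$, and let $X_k$ be its range. The map $\Phi$ is *Markov for $G$* if:

- $X_k\subseteq L(O_{\mathrm{Pa}(k)})$ for every $k$;
- $X_k$ commutes with $X_l$ for $k\ne l$;
- $\Phi(x_V)=\prod_k\Phi_k(x_k)$.

This is Definition 2 of [BLO21], since the Choi operators of $\Phi_k$ and $\Phi_l$ commute exactly when their ranges do. The process is *faithful* if, for each arc $j\to k$, the space $X_k$ does not commute with $L(O_j)$.

**Compatibility.** A process is *unitary* if $\Phi(x)=U^\dagger xU$ for a unitary $U:O\to I$. In a unitary process, $j$ *influences* $k$ if $X_k$ does not commute with $L(O_j)$. A unitary process is multiplicative, so it is Markov for its influence graph.

A process $\Phi$ is *compatible with $G$* if there is a unitary process $\tilde\Phi$ with additional roots $\lambda_k$ ($k\in V$) and an additional leaf $F$, together with states $\eta_k$ on the output spaces $\Lambda_k$ of the roots, such that:

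1. $\Phi(x)=(\mathrm{id}\otimes\bigotimes_k\eta_k)\,\tilde\Phi(x\otimes1_F)$;
2. each $k\in V$ is influenced only by nodes in $\mathrm{Pa}(k)\cup\{\lambda_k\}$.

We call $\lambda_k$ *private* because it influences no node of $V$ other than $k$.

**Classical processes.** A conditional distribution $\kappa(i\mid o)$ is a *classical process* if
$$\sum_{i,o}\kappa(i\mid o)\prod_kP_k(o_k\mid i_k)=1\tag{1}$$
for all classical channels $P_k$. It is *Markov for $G$* if $\kappa=\prod_k\kappa_k(i_k\mid o_{\mathrm{Pa}(k)})$.

Identify functions of $o$ with diagonal operators, and define
$$\Phi^\kappa(x)(o)=\sum_i\kappa(i\mid o)\langle i|x|i\rangle.$$
Then $\langle\Phi^\kappa,M\rangle$ is the sum in (1) with $P_k(o_k\mid i_k)=\langle i_k|M_k(|o_k\rangle\langle o_k|)|i_k\rangle$. Every classical channel arises this way. Hence $\kappa$ is a classical process exactly when $\Phi^\kappa$ is a process.

A function $\omega:o\mapsto i$ is a *process function* if $[i=\omega(o)]$ is a classical process. Equivalently, $i=\omega(\mu(i))$ has exactly one solution for every tuple $\mu=(\mu_k)$ of local functions.

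## 3. Two-label tests

Choose, for each node, two states $\alpha_k,\beta_k$ on $O_k$ and an effect $0\le e_k\le1$ on $I_k$. The *two-label test on $S\subseteq V$* is the following intervention.

- A node $k\in S$ measures $\{e_k,1-e_k\}$ and prepares $\alpha_k$ or $\beta_k$ accordingly.
- A node $k\notin S$ prepares $\beta_k$.

Given operators $s_k\in L(O_k)$, write $\delta_k=[s_k,\cdot\,]$ and $\delta_S=\prod_{k\in S}\delta_k$. The $\delta_k$ are commuting derivations of $L(O)$.

**Lemma 4.** For a UCP map $\Phi:L(I)\to L(O)$, the following are equivalent.

- (i) $\Phi$ is a process.
- (ii) Every two-label test has value $1$.
- (iii) $\delta_S\Phi(x_S)=0$ for all nonempty $S$, all $x_k\in L(I_k)$ and all $s_k\in L(O_k)$.

*Proof.* Consider the condition
$$(\varphi_S\otimes\mathrm{id})\,\Phi(x_S)=0\tag{2}$$
for all nonempty $S$, all $x_k$, and all functionals $\varphi_k$ on $L(O_k)$ with $\varphi_k(1)=0$. We use the fact that the map $y\mapsto\varphi(y)a$ has trace $\varphi(a)$. Clearly (i) implies (ii).

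*(ii) implies (2).* For $k\in S$, the test is $M_k(y)=\beta_k(y)1+(\alpha_k-\beta_k)(y)e_k$. Its value is therefore $\sum_{T\subseteq S}c_T$, where
$$c_T=\big((\alpha-\beta)_T\otimes\beta_{V\setminus T}\big)\Phi(e_T),\qquad c_\emptyset=1.$$
Induction on $|S|$ gives $c_S=0$ for every nonempty $S$. Effects span $L(I_k)$, states span all functionals, and differences of states span the functionals that vanish at $1$. This gives (2).

*(2) implies (i).* Let $M_k$ be any intervention. The map $M_k-\beta_k(\cdot)1$ kills $1$, so it is a sum of maps $\varphi(\cdot)x$ with $\varphi(1)=0$. Expanding $\langle\Phi,M\rangle$ gives $1$ plus terms that vanish by (2).

*(2) is equivalent to (iii).* Consider the functionals $y\mapsto\chi([s,y])$ on $L(O_k)$, for arbitrary $\chi$ and $s$. Their common kernel is the centre $\mathbb C1$, so they span the functionals that vanish at $1$. Thus (2) says that every $\chi_S\otimes\mathrm{id}$ kills every $\delta_S\Phi(x_S)$, which is (iii). ∎

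Condition (2) is a form of the known linear constraints on process matrices [A+15, OG]. A classical two-label argument also appears in [D+]. We need the commutator form because it obeys the Leibniz rule.

Let $(X_k)_{k\in V}$ be subspaces of $L(O)$ that contain $1$, with $X_k$ commuting with $X_l$ for $k\ne l$. Call the family **consistent** if
$$\delta_S\Big(\prod_{k\in S}a_k\Big)=0\quad\text{for all }S\ne\emptyset,\ a_k\in X_k,\ s_k\in L(O_k).\tag{3}$$
By Lemma 4, a UCP map of Markov form is a process exactly when its ranges $X_k$ form a consistent family.

## 4. Consistency passes to the generated algebras

**Lemma 5.** Let $\mathcal A$ be a unital associative complex algebra and $K$ a finite set. Let $(\delta_k)_{k\in K}$ be commuting derivations of $\mathcal A$, and let $(f_k)_{k\in K}$ be commuting elements. Write $f_S=\prod_{k\in S}f_k$, and suppose that $\delta_S(f_S)=0$ for all nonempty $S\subseteq K$.

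Form $\mathcal B$ by adjoining to $\mathcal A$ central variables $t_k$ with $t_k^2=0$. Extend the derivations by $\delta_l(t_k)=0$, and write $t^S=\prod_{k\in S}t_k$. Define
$$E(a)=\sum_{S\subseteq K}t^S\,\delta_S(af_S),\qquad a\in\mathcal B.$$
Then $E(ab)=E(a)E(b)$ whenever $b$ commutes with every $f_k$.

The map $E$ is a square-free, noncommutative analogue of the series in the Abhyankar–Gurjar inversion formula (see [Z]). The proof does not use that formula.

*Proof.* The Leibniz rule gives $c\,\delta_k(y)=\delta_k(cy)-\delta_k(c)y$. By induction on $|S|$,
$$c\,\delta_S(y)=\sum_{T\subseteq S}(-1)^{|T|}\,\delta_{S\setminus T}\big(\delta_T(c)\,y\big).\tag{4}$$
Define
$$D(c)=\sum_{T\subseteq K}(-1)^{|T|}t^T\,\delta_T(c)f_T.$$

Let $b$ commute with every $f_k$. Apply (4) with $y=bf_S$, and put $R=S\setminus T$. Then $bf_S=f_Tbf_R$. Since $t^Tt^R=0$ when $T$ and $R$ meet, we may sum over all pairs $T,R$:
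$$c\,E(b)=\sum_{T,R}(-1)^{|T|}t^Tt^R\,\delta_R\big(\delta_T(c)f_T\,b\,f_R\big)=E\big(D(c)\,b\big).\tag{5}$$

The hypothesis says that $E(1)=1$. Taking $b=1$ in (5) gives $E\circ D=\mathrm{id}$. The map $E-\mathrm{id}$ raises degree in the $t_k$, so it is nilpotent and $E$ is invertible. Hence $D\circ E=\mathrm{id}$.

Taking $c=E(a)$ in (5) now gives $E(a)E(b)=E(ab)$. ∎

**Proposition 6.** If $(X_k)$ is consistent, then so is $(A_k)$, where $A_k$ is the algebra generated by $X_k$.

*Proof.* It is enough to replace one space $X_j$ by $A_j$, since we can then repeat this for each node. The algebra $A_j$ commutes with the other spaces. The equations (3) with $j\notin S$ do not change.

Put $K=V\setminus\{j\}$. Fix $s_k\in L(O_k)$ for all $k\in V$, and fix $f_k\in X_k$ for all $k\in K$. By (3), Lemma 5 applies with $\mathcal A=L(O)$. Extend $\delta_j$ to $\mathcal B$ by $\delta_j(t_k)=0$. For $a\in A_j$,
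$$\delta_jE(a)=\sum_{S\subseteq K}t^S\,\delta_{S\cup\{j\}}(af_S).\tag{6}$$

Let $N=\{a\in A_j:\delta_jE(a)=0\}$. By (3) and (6), the subspace $N$ contains $X_j$. If $a,b\in N$, then $b$ commutes with every $f_k$, so Lemma 5 gives
$$\delta_jE(ab)=\delta_j\big(E(a)\big)E(b)+E(a)\,\delta_j\big(E(b)\big)=0.$$
Thus $N$ is an algebra, and $N=A_j$.

Every coefficient in (6) therefore vanishes for all $a\in A_j$. Since the $s_k$ and $f_k$ were arbitrary, these are all the equations (3) with $j\in S$. ∎

## 5. Proofs of Theorems 1 and 2

### Proof of Theorem 1

We first recall the known direction. Suppose $\Phi$ is compatible with $G$. The operators $\tilde\Phi_k(x_k)\in L(O_{\mathrm{Pa}(k)}\otimes\Lambda_k)$ commute, and their product is $\tilde\Phi(x_V\otimes 1_F)$. They involve different factors $\Lambda_k$, so applying $\bigotimes\eta_k$ preserves both the product formula and commutation. Hence $\Phi$ is Markov for $G$.

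Now let $\Phi$ be a process that is Markov for $G$. Each $X_k$ is closed under adjoints and contains $1$. So the $A_k$ are pairwise commuting unital $*$-algebras with $A_k\subseteq L(O_{\mathrm{Pa}(k)})$. By Lemma 4 and Proposition 6, the family $(A_k)$ is consistent.

**Step 1: dilate each $\Phi_k$ within $A_k$.** We dilate block by block, an idea taken from the acyclic case [ABHLS, BLO19].

Fix $k$. Put $d=\dim I_k$ and $\Lambda_k=\mathbb C^{d^2}$, and let $\eta_k$ be the pure state $|0\rangle$. As a $*$-algebra, $A_k\cong\bigoplus_rL(H_r)$. Let $h_r=\dim H_r$.

The $r$-th component of $\Phi_k$ is a UCP map $L(I_k)\to L(H_r)$, so it has a Kraus representation with $dh_r$ operators. It therefore equals $x\mapsto v_r^\dagger(x\otimes1)v_r$ for an isometry $v_r:H_r\to I_k\otimes\mathbb C^{dh_r}$. Extend the map $\xi\otimes|0\rangle\mapsto v_r\xi$ to a unitary
$$u_r:H_r\otimes\Lambda_k\to I_k\otimes\mathbb C^{dh_r}.$$
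This is possible because both spaces have dimension $d^2h_r$.

Then $\pi_k(x)=\bigoplus_ru_r^\dagger(x\otimes1)u_r$ defines a unital $*$-homomorphism with
$$\pi_k:L(I_k)\to A_k\otimes L(\Lambda_k),\qquad(\mathrm{id}\otimes\eta_k)\circ\pi_k=\Phi_k.\tag{7}$$

**Step 2: assemble a unitary.** Put $\Lambda=\bigotimes_k\Lambda_k$. The ranges of the $\pi_k$ commute in $L(O\otimes\Lambda)$. So $\pi(x_V)=\prod_k\pi_k(x_k)$ defines a unital $*$-homomorphism on $L(I)$.

Every unital $*$-representation of a full matrix algebra is a multiple of the standard one. Hence there are a space $F$ and a unitary $U:O\otimes\Lambda\to I\otimes F$ with
$$\pi(x)=U^\dagger(x\otimes1_F)U.$$
Put $\tilde\Phi=U^\dagger(\cdot)U$. Both conditions in the definition of compatibility follow from (7).

**Step 3: $\tilde\Phi$ is a process.** We check Lemma 4(iii) for a nonempty set $S$ of nodes of the extension.

- If $F\in S$, then $\delta_F=0$, because the output of $F$ is one-dimensional.
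- If $S$ contains only added roots, then $\tilde\Phi(x_S)$ is a scalar, which $\delta_S$ kills.
- Otherwise $T=S\cap V$ is nonempty, and $\tilde\Phi(x_S)$ is a scalar multiple of $\prod_{k\in T}\pi_k(x_k)$. By (7), this is a sum of terms $(\prod_{k\in T}a_k)\otimes y$ with $a_k\in A_k$ and $y\in L(\Lambda)$. Since $(A_k)$ is consistent, $\delta_T$ kills each term. So does $\delta_S$. ∎

### Proof of Theorem 2

Apply Lemma 4 and Proposition 6 to $\Phi^\kappa$. Here $X_k$ is spanned by the functions $o\mapsto\kappa_k(i_k\mid o_{\mathrm{Pa}(k)})$. By polynomial interpolation on a finite set, $A_k$ consists of all functions of $o$ that depend only on the distribution $\kappa_k(\cdot\mid o_{\mathrm{Pa}(k)})$.

Let $Q_k$ be the finite set of distributions of this form. Let $\lambda_k$ be a random table that contains one independent sample from each $q\in Q_k$. Take the tables to be independent for different $k$. Define $\omega_k(o_{\mathrm{Pa}(k)},\lambda_k)$ to be the entry of $\lambda_k$ indexed by $\kappa_k(\cdot\mid o_{\mathrm{Pa}(k)})$. Then $\omega(o,\lambda)$ has law $\kappa(\cdot\mid o)$.

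Fix any value of $\lambda$, including one of probability zero. Each indicator function $o\mapsto[\omega_k=i_k]$ lies in $A_k$. Since $(A_k)$ is consistent, Lemma 4 shows that $\omega(\cdot,\lambda)$ is a process function.

For reversibility, identify each input alphabet with a cyclic group. Let the $k$-th root also output an element $z_k$ of that group. Consider the bijection
$$(o,\lambda,z)\longmapsto\big(i=z+\omega(o,\lambda),\ \ i_F=(o,\lambda)\big).$$
For fixed root outputs, its restriction to $V$ is $\omega(\cdot,\lambda)$ followed by local relabellings. So it has a unique fixed point under every tuple of local functions. Setting $z=0$ and discarding $F$ recovers $\omega$. ∎

## 6. Proof of Theorem 3

In the veto function of [TB], node $k$ receives a bit and outputs an element of $\mathrm{Ch}(k)\cup\{\bot\}$. Its input is
$$f_k(o)=\prod_{j\in\mathrm{Pa}(k)}[o_j=k].$$
That is, $k$ receives $1$ exactly when all its parents select it. The associated map has Markov form, with $X_k=\operatorname{span}\{1,f_k\}$.

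**(a) implies (b).** We verify (3). By multilinearity, it is enough to show $\delta_S(f_T)=0$ whenever $T\subseteq S$ and $S\ne\emptyset$. This is clear for $T=\emptyset$. For nonempty $T$, we show that $\delta_T(f_T)=0$.

- Suppose $T$ contains siblings $k\ne l$ with common parent $p$. Then $f_T$ contains the factor $[o_p=k][o_p=l]=0$.
- Suppose $T$ contains no siblings. By (a), the subgraph induced on $T$ has no cycle, so some $j\in T$ has no child in $T$. Then $f_T$ does not depend on $o_j$, and $\delta_j(f_T)=0$.

**(b) implies (c).** Each $f_k$ depends on the output of every parent of $k$, so the veto function is faithful.

**(c) implies (d).** Apply Theorem 1 to a faithful Markov process $\Phi$. Every influence between nodes of $V$ is an arc of $G$. Conversely, suppose $j$ does not influence $k$. Then the range of $\Phi_k=(\mathrm{id}\otimes\eta_k)\tilde\Phi_k$ commutes with $L(O_j)$. By faithfulness, $j\to k$ is not an arc.

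**(d) implies (a).** This direction is essentially due to [TB]. It follows from the two-label test on a cycle.

Suppose that a cycle $C$ contains no siblings. Write $k^-$ for the predecessor of $k$ on $C$. For each $k\in C$, choose $a_k=\tilde\Phi_k(x_k)$ and $s_{k^-}\in L(O_{k^-})$ with $[s_{k^-},a_k]\ne0$.

The operator $a_k$ acts only on $O_{\mathrm{Pa}(k)}\otimes\Lambda_k$. For $k\in C$, these spaces use pairwise disjoint sets of tensor factors, because $C$ has no siblings. Hence
$$\delta_C\tilde\Phi(x_C)=\delta_C\Big(\prod_{k\in C}a_k\Big)=\bigotimes_{k\in C}[s_{k^-},a_k]\ne0.$$
This contradicts Lemma 4. ∎

## 7. Two consequences

### Hidden nodes

A process is *unitarily extendible*, or purifiable [AFNB], if it is obtained from a unitary process with one extra root $P$ and one extra leaf $F$ by fixing a state at $P$ and discarding $F$.

Let $\Psi$ be a process on $V\sqcup H$, and fix interventions $M_h$ at the hidden nodes $h\in H$. The *reduced process* $\Phi$ on $V$ is defined by $\langle\Phi,N\rangle=\langle\Psi,N\otimes M_H\rangle$ for all tuples $N$ of linear maps.

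If $\Psi$ and $M_H$ have Kraus operators $U_r$ and $u_q$, then $\Phi$ has Kraus operators $\operatorname{tr}_{I_H}(U_ru_q)$. Testing with state preparations gives $\Phi(1)=1$. So $\Phi$ is a process.

**Corollary 7.** A process is a reduction of a Markov process, on any graph and with any hidden nodes, if and only if it is unitarily extendible.

*Proof.* Unitary processes are Markov, which gives one direction.

Conversely, let $\Phi$ be a reduction of a Markov process $\Psi$. Take the extension of $\Psi$ constructed in Theorem 1, and merge the added roots into one root $P$. Dilate each $M_h$ to a unitary $u_h:I_h\otimes Y_h\to O_h\otimes Y'_h$, where $Y_h$ starts in a fixed state and $Y'_h$ is discarded. Add identity wires that carry $Y_h$ from $P$ to $h$ and $Y'_h$ from $h$ to $F$.

The result is a unitary process, by the argument of Step 3. Indeed, operators on $Y_h$ join the factor $y$ on the root. For the enlarged output of $h$, use linearity and $[s\otimes s',a\otimes1]=[s,a]\otimes s'$.

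Now insert the $u_h$. The reduced process has a single Kraus operator, which is an isometry by unitality. Each removed node had equal input and output dimensions, so this isometry is unitary. Fixing the state at $P$ and discarding $F$ gives $\Phi$. ∎

Every unitarily extendible bipartite process is causally separable [BLO21]. Hence no causally nonseparable bipartite process, including that of [OCB], has a cyclic quantum causal model, whatever hidden nodes are added.

### Complexity

**Corollary 8.** Deciding whether a directed graph is admissible is coNP-complete.

*Proof.* By Theorem 3, a sibling-free cycle certifies inadmissibility, and every inadmissible graph has one.

For hardness, we use the following NP-complete problem [GMO]. Given an acyclic digraph, vertices $s,t$ and a list of forbidden pairs of vertices, decide whether some $s$–$t$ path contains no forbidden pair.

Add the arc $t\to s$ and subdivide every arc. Then, for each forbidden pair, add a new parentless node whose children are that pair. The cycles of the resulting graph correspond to the $s$–$t$ paths. The only siblings other than forbidden pairs are subdivision vertices of arcs with the same tail, and no cycle contains two of these. So the graph is admissible exactly when every $s$–$t$ path contains a forbidden pair. ∎

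All results here are finite-dimensional. The second conjecture of [TB], which concerns causal correlations, is not addressed.
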